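\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title{Holomorphic foliations of small codimension on the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space of curves of genus $g\geq 7$ carries no regular holomorphic foliation of codimension $q$ for $1\leq q\leq (2g-2)/3$. More precisely, every foliation of such a codimension is singular in codimension at most $q+1$, and the bound $q+1$ is attained. The proof combines Bott's vanishing theorem with a computation on test curves in the boundary.
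\end{abstract}

\maketitle

The moduli space $\M_g$ of smooth complex curves of genus $g$ is known to resist being mapped to small spaces. Gibney, Keel and Morrison proved that $\Mbar_g$ has no non-trivial fibrations (\cite{GKM}). For $g\geq 3$, the mapping class group $\Mod_g$ has no non-trivial complex representation of dimension less than $2g$ (\cite{FH}), and Cantat and Xie obtained a similar lower bound for its faithful actions on algebraic varieties (\cite{CX}).

We study the infinitesimal form of this question: does $\M_g$ carry a regular holomorphic foliation of small codimension? Equivalently, does $\Mod_g$ preserve such a foliation of the Teichm\"uller space $\T_g$? Here the leaves may be dense, and nothing is assumed about their behaviour at infinity.

For projective space the answer is classical. Bott's vanishing theorem forces every foliation on $\PP^n$ to be singular (\cite{Bott}), and the residue theory of Baum and Bott bounds the codimension of the singular set (\cite{BB}; see \cite{Jou} for foliations of codimension one). For $\M_g$, the closest result we know is due to Favale, Naranjo, Pirola and Torelli, who showed that there are no holomorphic $1$-forms when $g\geq 5$ (\cite{FNPT}). This excludes the foliations of codimension one with trivial normal bundle.

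We regard $\M_g$ as a complex orbifold. Our results hold for all pairs $(g,q)$ with
\begin{equation}\label{range}
1\leq q\leq g-3 \qquad\mbox{and}\qquad q\leq \max\left\{10,\ \frac{2g-2}{3}\right\}.
\end{equation}
This includes all $q\leq (2g-2)/3$ when $g\geq 7$, and all $q\leq g-3$ when $g\leq 13$.

\begin{thm}\label{main}
Let $\F$ be a holomorphic foliation of codimension $q$ on $\M_g$, with $(g,q)$ as in \eqref{range}. Then $\F$ is singular. Its singular set has a component of codimension at most $q+1$, and it meets every complete subvariety of $\M_g$ of dimension $q+1$.
\end{thm}

The same argument shows that the action of $\Mod_g$ on $\T_g$ has no holomorphic quotients of small dimension, even if critical points are allowed.

\begin{thm}\label{factor}
Let $(g,q)$ be as in \eqref{range}, and let $\Mod_g$ act by biholomorphisms on a complex manifold $N$ of dimension $q$. Then no equivariant holomorphic map $\T_g\rightarrow N$ has rank $q$ at any point.
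\end{thm}

The manifold $N$ need not be compact, K\"ahler or algebraic.

The determinant of the normal sheaf of a foliation is a multiple $k\lambda$ of the Hodge class, and the proof consists in finding two incompatible constraints on $k$. If the singular set is too small, Bott's theorem and Faber's non-vanishing of $\lambda^{g-2}$ give $k=0$. This step is modelled on the case of $\PP^n$. If $k=0$, the foliation is defined by a global $q$-form. By restricting its leading terms to test curves in the boundary of $\Mbar_g$, we show that the form has logarithmic poles. Hodge theory then forces it to vanish.

In \S\ref{sharp} we show that the bound $q+1$ is optimal. We also show that Theorem \ref{factor} fails for $q=g-2$ whenever $\M_g$ is a union of $g-1$ affine open sets, as conjectured by Looijenga and as known for $g\leq 5$. Thus $q\leq g-3$ is the natural range for these questions. For $g\geq 14$ we do not reach all of it; what we obtain in the remaining cases is stated in Remark \ref{rest}.

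\setcounter{tocdepth}{1}
\tableofcontents

\section{Classes and line bundles on \texorpdfstring{$\M_g$}{Mg}}

Throughout, $g\geq 4$. We write $\M_g\subset\Mbar_g$ for the moduli stacks, $M_g$ for the coarse space of $\M_g$, and $\Delta=\Delta_0+\cdots+\Delta_{\lfloor g/2\rfloor}$ for the reduced boundary divisor of the stack $\Mbar_g$. We will use the following known facts.

\begin{enumerate}
\itemsep0.4em
\item[(F1)] The algebraic Picard group of $\M_g$ is freely generated by $\lambda$ (\cite{AC}). On $\M_g$ one has $\kappa_1=12\lambda$.

\item[(F2)] The space $M_g$ is open in a normal projective variety, the Satake compactification, with complement of codimension at least two. A positive multiple of $\lambda$ extends to an ample line bundle on it (see \cite[\S 2.C]{HMo}).

\item[(F3)] For $3j\leq 2g-2$, the group $H^j(\M_g,\QQ)$ is the part of degree $j$ of the polynomial ring $\QQ[\kappa_1,\kappa_2,\dots]$, where $\kappa_i$ has degree $2i$. This is the theorem of Madsen and Weiss \cite{MW}, together with Harer stability in the range given in \cite{Wahl}.

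\item[(F4)] The class $\lambda_{g-1}\lambda_g$ vanishes on the boundary of $\Mbar_g$, and
\[
\int_{\Mbar_g}\kappa_1^{g-2}\lambda_{g-1}\lambda_g
=\frac{2^{2g-5}\,((g-2)!)^2}{g-1}\int_{\Mbar_g}\kappa_{g-2}\lambda_{g-1}\lambda_g\neq 0.
\]
The vanishing on the boundary and the non-vanishing of the second integral are due to Faber (\cite{Fab}). The proportionality follows from his intersection number conjecture, proved for instance in \cite{LX} and \cite{BS}.

\item[(F5)] For all $(h,n)$, the space $\Mbar_{h,n}$ has no non-zero holomorphic $p$-form with $1\leq p\leq 10$. Indeed, in these degrees its odd cohomology vanishes (\cite{BFP}) and its even cohomology is of Tate type (\cite{CLP}).

\item[(F6)] For $h\geq 1$ one has $H^1(\M_{h,n},\QQ)=0$ (see \cite{Kor}).
\end{enumerate}

We record two consequences. The first one is well known.

\begin{lem}\label{nonzero}
For $j\leq g-2$, the class $\lambda^j$ is non-zero in $H^{2j}(\M_g,\QQ)$.
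\end{lem}

\begin{proof}
Otherwise $\kappa_1^{g-2}$ restricts to zero on $\M_g$. By \cite[Cor. 8.2.8]{Del3}, it is then a sum of push-forwards of cohomology classes from the normalizations of the $\Delta_i$. Its product with $\lambda_{g-1}\lambda_g$ vanishes by the projection formula, contradicting (F4).
\end{proof}

\begin{lem}\label{alg}
Let $E$ be an algebraic vector bundle on $\M_g$, let $L$ be a holomorphic line bundle, and let $\iota\colon L\rightarrow E$ be a non-zero holomorphic map. Then there is an isomorphism $L\cong\lambda^{-k}$, for some integer $k$, under which $\iota$ is algebraic.
\end{lem}

\begin{proof}
By (F2), Levi's extension theorem and Chow's theorem, every meromorphic function on $M_g$ is rational. By (F2), the Remmert-Stein theorem and Chow's theorem, every analytic divisor in $M_g$ is algebraic.

A general curve of genus $g$ has no automorphisms, so $E$ has a rational frame $e_1,\dots,e_r$. Write $\iota=\sum_a\sigma_a e_a$, where the $\sigma_a$ are meromorphic sections of $L^{-1}$. We may assume $\sigma_1\neq 0$. The divisor $D$ of $\sigma_1$ is algebraic, and $\sigma_1$ identifies $L$ with $\OO(-D)$. Under this identification, $\iota$ is multiplication by the rational section $\sum_a(\sigma_a/\sigma_1)e_a$. Being rational and holomorphic, $\iota$ is algebraic. Finally $\OO(-D)$ is a power of $\lambda$ by (F1).
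\end{proof}

\section{On Bott's vanishing theorem}\label{bottsection}

A \emph{holomorphic foliation of codimension $q$} on $\M_g$ is a saturated coherent analytic subsheaf $\F\subset T_{\M_g}$ of corank $q$ which is closed under the Lie bracket. Its \emph{singular set} $\Sing\F$ is the locus where $\F$ is not a subbundle, and has codimension at least two. The foliation is \emph{regular} if $\Sing\F$ is empty.

The annihilator of $\F$ in $\Omega^1_{\M_g}$ has rank $q$. The double dual of its top exterior power is a line bundle $L_\F$, and comes with a non-zero map
\begin{equation}\label{form}
L_\F\longrightarrow\Omega^q_{\M_g}
\end{equation}
whose zero locus is $\Sing\F$. By Lemma \ref{alg}, the set $\Sing\F$ is algebraic and $L_\F\cong\lambda^{-k}$ for an integer $k$, which we call the \emph{weight} of $\F$.

We need the following case of Bott's theorem (\cite{Bott}). We recall his proof, in order to make clear that the maps $f_i$ need not be submersions.

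\begin{lem}\label{bott}
Let $L$ be a holomorphic line bundle on a complex manifold $X$. Suppose given an open cover $\{U_i\}$ of $X$, holomorphic maps $f_i\colon U_i\rightarrow\CC^q$ and frames $e_i$ of $L|_{U_i}$. Assume that for all $i,j$, near each point of $U_i\cap U_j$, one has
\[
f_j=h\circ f_i,\qquad e_j=(u\circ f_i)\,e_i
\]
for some holomorphic germs $h$ and $u$ on $\CC^q$. Then $c_1(L)^{q+1}=0$ in $H^{2q+2}(X,\QQ)$.
\end{lem}

\begin{proof}
On $U_i$, let $I$ be the ideal generated by the differentials of the $q$ components of $f_i$ in the sheaf of smooth complex forms. By the first relation, $I$ does not depend on $i$. Moreover $dI\subset I$ and $I^{q+1}=0$.

Let $\nabla_i$ be the connection for which $e_i$ is parallel, and set $\nabla=\sum_i\rho_i\nabla_i$ for a partition of unity $\{\rho_i\}$. In the frame $e_j$, the connection form of $\nabla$ is $\sum_i\rho_i\,d\log(e_j/e_i)$. It lies in $I$ by the second relation. Hence the curvature lies in $I$, and its $(q+1)$-st power is zero.
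\end{proof}

We will apply the lemma on open subsets of the moduli space $\M_g[3]$ of curves with level $3$ structure. This is a manifold, and it is a finite \'etale cover of $\M_g$. Over any open subset of $\M_g$, pull-back to this cover is injective on rational cohomology.

\section{Test curves}

In this section we bound the poles of a form along the boundary.

\begin{prop}\label{logpoles}
For $1\leq q\leq g-3$, every algebraic $q$-form on $\M_g$ extends to a section of $\Omega^q_{\Mbar_g}(\log\Delta)$.
\end{prop}

\begin{proof}
Regard a non-zero form $\alpha$ as a rational section of $\Omega^q_{\Mbar_g}(\log\Delta)$. Let $n_j\in\mathbb{Z}$ be its exact order of pole along $\Delta_j$, and set
\[
P:=\OO_{\Mbar_g}\Big(-\sum_j n_j\Delta_j\Big).
\]
Then $\alpha$ is a map $P\rightarrow\Omega^q_{\Mbar_g}(\log\Delta)$ which does not vanish identically on any $\Delta_j$. We have to show that $n_j\leq 0$ for all $j$.

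Let $\xi\colon B\rightarrow\Mbar_g$ be the glueing map with image $\Delta_j$. Thus $B=\Mbar_{g-1,2}$ if $j=0$, and $B=\Mbar_{j,1}\times\Mbar_{g-j,1}$ otherwise. The residue sequence
\[
0\rightarrow\Omega^q_B(\log\partial B)\rightarrow\xi^*\Omega^q_{\Mbar_g}(\log\Delta)\rightarrow\Omega^{q-1}_B(\log\partial B)\rightarrow 0
\]
gives a non-zero map $\xi^*P\rightarrow\Omega^p_B(\log\partial B)$ for some $p\in\{q-1,q\}$. Hence, if $C$ is a general member of a family of curves dominating $B$, there is a non-zero map
\begin{equation}\label{test}
P|_C\longrightarrow\Omega^p_B(\log\partial B)|_C,\qquad p\leq q.
\end{equation}
We use two families of test curves, familiar from the computation of divisor classes (see \cite{HMu} and \cite[\S 3.F]{HMo}).

\vskip1pc
\noindent (C1) Let $1\leq j\leq\lfloor g/2\rfloor$ and $h:=g-j$, so that $h\geq g/2\geq 2$. Attach a fixed general pointed curve of genus $j$ at a moving point of a general curve $C$ of genus $h$.

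The base $C$ of this family is a fiber of $B\rightarrow\Mbar_{j,1}\times\Mbar_h$, and it does not meet $\partial B$. The bundle $\OO(\Delta_j)$ restricts to $K_C^{-1}$, and $C$ is disjoint from the other boundary divisors. Therefore
\[
P|_C=K_C^{\,n_j}.
\]
Let $Q$ be the cotangent space of $\Mbar_{j,1}\times\Mbar_h$ at the image of $C$. It contains $H^0(C,K_C^2)$ as a direct summand. We have an exact sequence
\[
0\rightarrow Q\otimes\OO_C\rightarrow\Omega^1_B|_C\rightarrow K_C\rightarrow 0,
\]
whose extension class is the Kodaira-Spencer class. Since the family of curves of genus $h$ is universal, up to sign this class is
\[
\sum_{a=1}^{3h-3}\theta_a\otimes\phi_a\ \in\ H^1(C,K_C^{-1})\otimes Q,
\]
where $\{\theta_a\}$ and $\{\phi_a\}$ are dual bases of $H^1(C,K_C^{-1})$ and $H^0(C,K_C^2)$. Taking exterior powers, we obtain
\[
0\rightarrow{\textstyle\bigwedge^p}Q\otimes\OO_C\rightarrow\Omega^p_B|_C\rightarrow{\textstyle\bigwedge^{p-1}}Q\otimes K_C\rightarrow 0,
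\]
where the last term is zero if $p=0$. Comparing degrees in \eqref{test} gives $n_j\leq 1$.

Suppose that $n_j=1$. Then \eqref{test} is a non-zero section of $\Omega^p_B|_C\otimes K_C^{-1}$. Since $H^0(C,K_C^{-1})=0$, it gives a non-zero element $\eta$ in the kernel of the connecting map
\[
{\textstyle\bigwedge^{p-1}}Q\longrightarrow H^1(C,K_C^{-1})\otimes{\textstyle\bigwedge^p}Q,
\qquad \eta\longmapsto\pm\sum_a\theta_a\otimes(\phi_a\wedge\eta).
\]
Thus $\phi_a\wedge\eta=0$ for all $a$, and $\eta$ is divisible by $\phi_1\wedge\cdots\wedge\phi_{3h-3}$. It follows that
\[
p-1\geq 3h-3>g-3\geq q,
\]
a contradiction. We conclude that $n_j\leq 0$ for all $j\geq 1$.

\vskip1pc
\noindent (C2) Let $(C,y)$ be a general pointed curve of genus $g-1$, and glue $y$ to a moving point of $C$.

The base $C$ of this family is a fiber of $\Mbar_{g-1,2}\rightarrow\Mbar_{g-1,1}$. One has
\[
\deg\OO(\Delta_0)|_C=2-2g,\qquad \deg\OO(\Delta_1)|_C=1,
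\]
and the other boundary divisors have degree zero. Since $n_1\leq 0$ by (C1), we get
\[
\deg P|_C=(2g-2)n_0-n_1\geq(2g-2)n_0.
\]
On the other hand, $\Omega^1_B(\log\partial B)|_C$ is an extension of $K_C(y)$ by a trivial bundle. Hence each of its exterior powers has a filtration with quotients $\OO_C$ and $K_C(y)$. Then \eqref{test} gives
\[
\deg P|_C\leq\deg K_C(y)=2g-3.
\]
We conclude that $n_0\leq 0$.
\end{proof}

\section{Logarithmic forms}

By a theorem of Deligne, a logarithmic $q$-form on a smooth projective variety with normal crossing boundary is closed. Moreover, the space of such forms maps isomorphically onto the step $F^qH^q$ of the Hodge filtration of the open part (\cite[3.2.13, 3.2.14]{Del2}).

To apply this on $\Mbar_g$, we choose a smooth projective variety $Y$ with a generically finite surjective map to $\Mbar_g$, such that the preimage of $\Delta$ is a normal crossing divisor. Let $Y^\circ$ be the complement of this divisor. A non-zero logarithmic form on $\Mbar_g$ pulls back to a non-zero logarithmic form on $Y$. In particular it is closed, and its class in the cohomology of $\M_g$ is non-zero. The same holds for $\Mbar_{h,n}$.

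\begin{prop}\label{noforms}
If $(g,q)$ satisfies \eqref{range}, then $\M_g$ has no non-zero algebraic $q$-form.
\end{prop}

\begin{proof}
Let $\alpha$ be such a form. It is logarithmic by Proposition \ref{logpoles}.

Assume first that $3q\leq 2g-2$. The pull-back of the class of $\alpha$ is a non-zero element of $F^qH^q(Y^\circ,\CC)$. By (F3), the image of $H^q(\M_g,\QQ)$ in $H^q(Y^\circ,\QQ)$ is zero if $q$ is odd, and is spanned by algebraic classes if $q$ is even. In the latter case it is a Hodge substructure of type $(q/2,q/2)$. Since $q>0$, in either case its complexification meets $F^q$ only in zero. This is a contradiction.

Assume now that $q\leq 10$. For a stable graph $\Gamma$ of genus $g$ with $m\leq q$ edges, set
\[
\Mbar_\Gamma:=\prod_v\Mbar_{g_v,n_v}.
\]
The iterated residue $\alpha_\Gamma$ of $\alpha$ is a logarithmic $(q-m)$-form on $\Mbar_\Gamma$, defined up to sign. For the graph with no edges it is $\alpha$ itself. Choose $\Gamma$ with $\alpha_\Gamma\neq 0$ and $m$ maximal. Then $\alpha_\Gamma$ has no residues, so it is holomorphic. By (F5) and the K\"unneth formula, $m=q$ and $\alpha_\Gamma$ is a non-zero constant.

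The first Betti number of $\Gamma$ is at most $m=q<g$. Hence some vertex has positive genus. Since $\Gamma$ is connected and $m\geq 1$, there is an edge $e$ at this vertex. Let $\Gamma'$ be obtained by contracting $e$, and let $\Mbar_{h,n}$ be the factor of $\Mbar_{\Gamma'}$ attached to the new vertex. Then $h\geq 1$.

The logarithmic $1$-form $\alpha_{\Gamma'}$ has residue $\pm\alpha_\Gamma\neq 0$ along a boundary divisor pulled back from this factor. Fixing general points in the other factors, we obtain a non-zero logarithmic $1$-form on $\Mbar_{h,n}$. Its class in $H^1(\M_{h,n},\CC)$ is non-zero, contradicting (F6).
\end{proof}

\section{Singularities}

We can now combine the two constraints on the weight.

\begin{thm}\label{residue}
Let $\F$ be a holomorphic foliation of codimension $q$ on $\M_g$, with $(g,q)$ as in \eqref{range}. Then $\lambda^{q+1}$ restricts to zero in
\[
H^{2q+2}(\M_g\setminus\Sing\F,\QQ).
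\]
If no component of $\Sing\F$ has codimension less than $q+1$, then $\lambda^{q+1}$ is a rational linear combination of the classes of the components of codimension $q+1$.
\end{thm}

\begin{proof}
The weight $k$ of $\F$ is non-zero. Otherwise \eqref{form} would be a non-zero algebraic $q$-form, contradicting Proposition \ref{noforms}.

Set $S:=\Sing\F$, and let $X$ be the preimage of $\M_g\setminus S$ in $\M_g[3]$. By the Frobenius theorem, the foliation is defined on $X$ by local submersions
\[
f_i=(f_i^1,\dots,f_i^q)\colon U_i\rightarrow\CC^q.
\]
Locally on the overlaps, $f_j=h\circ f_i$ for a germ of biholomorphism $h$. The forms $e_i:=df_i^1\wedge\cdots\wedge df_i^q$ are frames of $L_\F$, and
\[
e_j=\big((\det dh)\circ f_i\big)\,e_i.
\]
Lemma \ref{bott} gives $(k\lambda)^{q+1}=0$ on $X$, hence on $\M_g\setminus S$. This proves the first statement.

It follows that $\lambda^{q+1}$ lies in the image of the cohomology with supports $H^{2q+2}_S(\M_g,\QQ)$. By Poincar\'e duality, this group is the Borel-Moore homology of $S$ in degree $2(3g-3)-2(q+1)$. If every component of $S$ has codimension at least $q+1$, it is spanned by the classes of the components of codimension $q+1$.
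\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Sing\F$ has no component of codimension at most $q+1$. This includes the case when it is empty. Then $\lambda^{q+1}=0$ on $\M_g$ by Theorem \ref{residue}. Since $q+1\leq g-2$, this contradicts Lemma \ref{nonzero}.

By (F2), the class $\lambda^{q+1}$ has positive degree on every complete subvariety of dimension $q+1$. By Theorem \ref{residue}, no such subvariety is contained in $\M_g\setminus\Sing\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Suppose that $\varphi\colon\T_g\rightarrow N$ is equivariant and has rank $q$ at some point. The equivariant line bundle $\varphi^*K_N$ descends to a holomorphic line bundle $L$ on $\M_g$. Pull-back of forms gives a non-zero map $L\rightarrow\Omega^q_{\M_g}$. By Lemma \ref{alg} and Proposition \ref{noforms}, we have $L\cong\lambda^{-k}$ with $k\neq 0$.

Cover $\M_g[3]$ by small open sets $U_i$. Let $f_i\colon U_i\rightarrow\CC^q$ be the composition of a local section of $\T_g\rightarrow\M_g[3]$, the map $\varphi$, and a chart $(z_1,\dots,z_q)$ of $N$. The frame $dz_1\wedge\cdots\wedge dz_q$ of $K_N$ induces a frame $e_i$ of $L$. Note that $e_i$ is a frame also at the critical points of $\varphi$.

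Two local sections differ locally by an element of $\Mod_g$, which acts on $N$ by a biholomorphism. Hence locally $f_j=h\circ f_i$ and $e_j=((\det dh)\circ f_i)\,e_i$, where $h$ is this biholomorphism written in the two charts. Lemma \ref{bott} gives $(k\lambda)^{q+1}=0$, contradicting Lemma \ref{nonzero}.
\end{proof}

\begin{rem}\label{rest}
The second inequality in \eqref{range} enters only through Proposition \ref{noforms}. For all $1\leq q\leq g-3$, the arguments above prove the following weaker statement. A foliation which violates the conclusion of Theorem \ref{main} has weight zero, and it is defined by a closed algebraic $q$-form with logarithmic poles along $\Delta$.
\end{rem}

\section{Sharpness}\label{sharp}

\subsection{The codimension of the singular set}

\begin{prop}
For $(g,q)$ as in \eqref{range}, there is a foliation of codimension $q$ on $\M_g$ whose singular set has codimension exactly $q+1$.
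\end{prop}

\begin{proof}
Embed $M_g$ in a projective space, and let $\F$ be the foliation by the fibers of a general linear projection $M_g\dashrightarrow\PP^q$. On the smooth open set of curves without automorphisms, $\F$ is regular away from the base locus and the critical locus of the projection. By Kleiman's transversality theorem, the base locus has codimension $q+1$, and the critical locus has codimension at least $3g-2-q\geq q+1$. The locus of curves with automorphisms has codimension $g-2\geq q+1$. Hence $\Sing\F$ has codimension at least $q+1$, and equality follows from Theorem \ref{main}.
\end{proof}

\subsection{The dimension of the quotient}

Looijenga conjectured that $M_g$ is a union of $g-1$ affine open sets. Fontanari and Pascolutti proved this for $g\leq 5$ (\cite{FP}).

\begin{prop}
If $M_g$ is a union of $g-1$ affine open sets, then there is a surjective morphism $\M_g\rightarrow\PP^{g-2}$.
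\end{prop}

\begin{proof}
By (F2), the regular functions on $M_g$ are constant, so $M_g$ is not affine. The complement of each of the open sets is therefore a non-empty divisor. By (F1) it is the zero set of a section of some $\lambda^m$, and $m>0$ by (F2).

After taking powers, we obtain $g-1$ sections of the same bundle $\lambda^m$ with no common zero. They define a morphism to $\PP^{g-2}$. If this morphism missed a point, the pull-back $(m\lambda)^{g-2}$ of the class of a point would vanish, contradicting Lemma \ref{nonzero}.
\end{proof}

Composing with $\T_g\rightarrow\M_g$, and letting $\Mod_g$ act trivially on $\PP^{g-2}$, we obtain an equivariant map of generic rank $g-2$. In particular, the range $q\leq g-3$ in Theorem \ref{factor} is optimal for $g=4,5$. If Looijenga's conjecture holds, it is optimal for all $g\leq 13$.

\section{Foliations of codimension one}

When $q=1$, the hypothesis in the second part of Theorem \ref{residue} is automatic. We obtain a numerical condition on the singular set.

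\begin{cor}\label{codimone}
For every holomorphic foliation of codimension one on $\M_g$, with $g\geq 4$, the class $\kappa_1^2\in H^4(\M_g,\QQ)$ is a linear combination of the classes of the codimension-two components of the singular set.
\end{cor}

For $g\geq 7$ the classes $\kappa_1^2$ and $\kappa_2$ are independent by (F3), so the condition is restrictive. As an example, let $g=2d$ with $d\geq 4$. The locus $\M^1_{2d,d}$ of curves of gonality at most $d$ is irreducible of codimension two. Tarasca showed in \cite{Tar} that its class is a positive multiple of
\[
(3d^2+3d+5)\,\kappa_1^2-24d(d+5)\,\kappa_2.
\]
This is not proportional to $\kappa_1^2$. By Corollary \ref{codimone}, a foliation of codimension one on $\M_{2d}$ which is singular along $\M^1_{2d,d}$ must also be singular along a second subvariety of codimension two.

\begin{thebibliography}{FNPT24}

\bibitem[AC87]{AC}
Enrico Arbarello and Maurizio Cornalba.
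The Picard groups of the moduli spaces of curves.
{\em Topology}, 26, 1987.

\bibitem[BB72]{BB}
Paul Baum and Raoul Bott.
Singularities of holomorphic foliations.
{\em J. Differential Geom.}, 7, 1972.

\bibitem[BFP24]{BFP}
Jonas Bergstr\"om, Carel Faber, and Sam Payne.
Polynomial point counts and odd cohomology vanishing on moduli spaces of stable curves.
{\em Ann. of Math. (2)}, 199, 2024.

\bibitem[Bot70]{Bott}
Raoul Bott.
On a topological obstruction to integrability.
In {\em Global Analysis}, Proc. Sympos. Pure Math. 16. Amer. Math. Soc., 1970.

\bibitem[BS11]{BS}
Alexandr Buryak and Sergey Shadrin.
A new proof of Faber's intersection number conjecture.
{\em Adv. Math.}, 228, 2011.

\bibitem[CLP24]{CLP}
Samir Canning, Hannah Larson, and Sam Payne.
Extensions of tautological rings and motivic structures in the cohomology of $\Mbar_{g,n}$.
{\em Forum Math. Pi}, 12, 2024.

\bibitem[CX18]{CX}
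Serge Cantat and Junyi Xie.
Algebraic actions of discrete groups: the $p$-adic method.
{\em Acta Math.}, 220, 2018.

\bibitem[Del71]{Del2}
Pierre Deligne.
Th\'eorie de Hodge. II.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 40, 1971.

\bibitem[Del74]{Del3}
Pierre Deligne.
Th\'eorie de Hodge. III.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 44, 1974.

\bibitem[Fab99]{Fab}
Carel Faber.
A conjectural description of the tautological ring of the moduli space of curves.
In {\em Moduli of curves and abelian varieties}, Aspects Math. E33. Vieweg, 1999.

\bibitem[FH13]{FH}
John Franks and Michael Handel.
Triviality of some representations of $\mathrm{MCG}(S_g)$ in $GL(n,\CC)$, $\mathrm{Diff}(S^2)$ and $\mathrm{Homeo}(\mathbb{T}^2)$.
{\em Proc. Amer. Math. Soc.}, 141, 2013.

\bibitem[FNPT24]{FNPT}
Filippo Favale, Juan Carlos Naranjo, Gian Pietro Pirola, and Sara Torelli.
Holomorphic 1-forms on the moduli space of curves.
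{\em Geom. Topol.}, 28, 2024.

\bibitem[FP12]{FP}
Claudio Fontanari and Stefano Pascolutti.
An affine open covering of $\M_g$ for $g\leq 5$.
{\em Geom. Dedicata}, 158, 2012.

\bibitem[GKM02]{GKM}
Angela Gibney, Sean Keel, and Ian Morrison.
Towards the ample cone of $\overline{M}_{g,n}$.
{\em J. Amer. Math. Soc.}, 15, 2002.

\bibitem[HM82]{HMu}
Joe Harris and David Mumford.
On the Kodaira dimension of the moduli space of curves.
{\em Invent. Math.}, 67, 1982.

\bibitem[HM98]{HMo}
Joe Harris and Ian Morrison.
{\em Moduli of curves}.
Graduate Texts in Mathematics 187. Springer-Verlag, 1998.

\bibitem[Jou79]{Jou}
Jean-Pierre Jouanolou.
{\em \'Equations de Pfaff alg\'ebriques}.
Lecture Notes in Math. 708. Springer-Verlag, 1979.

\bibitem[Kor02]{Kor}
Mustafa Korkmaz.
Low-dimensional homology groups of mapping class groups: a survey.
{\em Turkish J. Math.}, 26, 2002.

\bibitem[LX09]{LX}
Kefeng Liu and Hao Xu.
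A proof of the Faber intersection number conjecture.
{\em J. Differential Geom.}, 83, 2009.

\bibitem[MW07]{MW}
Ib Madsen and Michael Weiss.
The stable moduli space of Riemann surfaces: Mumford's conjecture.
{\em Ann. of Math. (2)}, 165, 2007.

\bibitem[Tar13]{Tar}
Nicola Tarasca.
Brill-Noether loci in codimension two.
{\em Compos. Math.}, 149, 2013.

\bibitem[Wah13]{Wahl}
Nathalie Wahl.
Homological stability for mapping class groups of surfaces.
In {\em Handbook of Moduli}, volume III. International Press, 2013.

\end{thebibliography}

\end{document}
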